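\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\cB{\mathcal{B}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cZ{\mathcal{Z}}
\def\bC{\mathbb{C}}
\def\bE{\mathbb{E}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bk{{\bf k}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\e{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Critical coupling and power-law tail\\ for the diffractive random amplifier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In this article, we determine the tail exponent and the breakdown threshold of the Schr\"odinger equation $\partial_t u=iD\Delta u+\lambda|S|^2u$ on $\bR^d$, where $S$ is a spatially smooth Gaussian field. Both are the same as for the heat equation, and the threshold never exceeds its value for $D=0$. This behaviour was conjectured by Asselah, Dai Pra, Lebowitz and Mounaix in 2001, and had been established only on a torus, for fields with finitely many modes. Our result holds for every $D\neq0$ if $S$ is stationary with a spectral density, or if $S$ is the paraxial laser field of Rose and DuBois and $d\geq 2$. For general periodic fields, and for general fields with decaying correlations, it holds for almost every $D$.
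\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this article is the linear amplifier driven by the square of a Gaussian field:
\begin{equation}
\label{amp}
\begin{cases}
\dfrac{\partial u}{\partial t}(t,x)=z\Delta u(t,x)+\lambda|S(t,x)|^2u(t,x), & 0<t\leq T,\ x\in\bR^d,\\[1ex]
u(0,x)=u_0(x), & x\in\bR^d.
\end{cases}
\end{equation}
Here $\lambda>0$, the coefficient $z$ belongs to $\Pi=\{z\in\bC;\ z\neq0,\ \Re z\geq0\}$, and $u_0$ is a non-zero element of $C_b^\infty(\bR^d)$, the space of smooth functions which are bounded together with each derivative. The case $z>0$ is called {\em diffusive}. The case $z=iD$ with $D$ real is called {\em diffractive}. It is the model of Rose and DuBois \cite{RD} for the backscattering of a smoothed laser beam in a plasma, with $d=2$ and $t$ the axial coordinate.

The field $S\not\equiv0$ is a centered Gaussian field, either real or circular complex. We put $\nu=2$ in the first case and $\nu=1$ in the second. We denote its covariance by
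\[
\Gamma(t,x;s,y)=\bE\big[S(t,x)\overline{S(s,y)}\big],
\]
and the reproducing kernel Hilbert space of $\Gamma$ (real or complex, like $S$) by $\cH$. The symbol $\partial^\alpha$ always denotes a derivative in $x$. The following hypothesis is in force throughout.

\medskip

{\bf Assumption A.} For every $\alpha$, the field $\partial^\alpha S$ is continuous on $[0,T]\times\bR^d$, and
\[
\sup_{y\in\bR^d}\bE\Big[\sup_{t\leq T,\,|x-y|\leq1}|\partial^\alpha S(t,x)|\Big]<\infty .
\]

\begin{definition}
{\rm A {\bf solution} of \eqref{amp} is a continuous, polynomially bounded function on $[0,T]\times\bR^d$ which equals $u_0$ at $t=0$ and satisfies the equation in the sense of distributions.}
\end{definition}

We will see that there is almost surely a unique solution, even though the gain $|S|^2$ may be unbounded. For $q>0$, the {\em critical coupling} is
\[
\lambda_q=\inf\{\lambda>0;\ \bE|u(T,x)|^q=\infty\}.
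\]
Physically, $\lambda_2$ marks the breakdown of the linear model. Let $\overline\lambda_q$ be the same quantity for $z=0$ and $u_0=1$. For a continuous path $\gamma:[0,T]\to\bR^d$, let $\mu_1[\gamma]$ be the largest eigenvalue of the operator on $L^2(0,T)$ with kernel $\Gamma(t,\gamma(t);s,\gamma(s))$, and set
\[
\mu=\sup_\gamma\mu_1[\gamma].
\]

In the diffusive case, Asselah, Dai Pra, Lebowitz and Mounaix \cite{ADLM} proved for integer $q$ that $\lambda_q\leq\overline\lambda_q$, with equality for a large class of fields. They conjectured the same behaviour in the diffractive case. Their argument rests on the positivity of the Feynman--Kac formula. With diffraction, the most amplified paths could interfere destructively, and it is not even clear that $\lambda_q$ is finite.

After a first example in \cite{ML}, Mounaix, Collet and Lebowitz \cite{MCL} obtained the formula $\lambda_q=1/(q\mu)$ for integer $q$, complex $S$ and $z\in\Pi$. They work on a torus of dimension $d\leq3$, with $u_0=1$, and assume that $S$ is a combination of {\em finitely many} Gaussian variables; see also \cite{MC}. In their last section they ask for an extension to infinitely many modes, to $\bR^d$, and to other initial conditions. For finitely many modes, a power-law tail was derived in \cite{M23} by a formal instanton calculation. The recent work \cite{M26} on the transition to intermittency treats only the diffusive case.

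\medskip

Our first result concerns stationary fields. For $\theta=(\omega,\xi)\in\bR^{1+d}$, let $e_\theta(t,x)=e^{i(\omega t+\xi\cdot x)}$. Suppose that
\begin{equation}
\label{spectral}
\Gamma(t,x;s,y)=\int_{\bR^{1+d}}e_\theta(t-s,x-y)\,\sigma(d\theta)
\end{equation}
for a finite measure $\sigma$. By Kolmogorov's criterion, Assumption A holds if there is $\e>0$ such that $(1+|\omega|)^\e(1+|\xi|)^n$ is $\sigma$-integrable for all $n$. We consider two situations:
\begin{itemize}
\item[(D)] $\sigma$ has a density with respect to the Lebesgue measure on $\bR^{1+d}$;
\item[(P)] $S$ is complex, $d\geq2$, and $\sigma$ is the image of an absolutely continuous measure on $\bR^d$ under the map $\xi\mapsto(\beta|\xi|^2,\xi)$, for some real $\beta\neq0$.
\end{itemize}
Under (P), $S$ solves the paraxial equation, as in \cite{RD}. In both cases $\sigma$ may have compact support, as it does for a beam with a finite aperture.

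\begin{theorem}
\label{main}
Suppose that Assumption A and \eqref{spectral} hold, and that $\sigma$ satisfies {\rm (D)} or {\rm (P)}. Let $z\in\Pi$ and $\lambda>0$ be arbitrary. If $u_0=1$, then for every $x\in\bR^d$,
\begin{equation}
\label{tail}
\lim_{r\to\infty}\frac{\log P(|u(T,x)|>r)}{\log r}=-\frac{1}{\nu\lambda\mu}.
\end{equation}
For any non-zero $u_0\in C_b^\infty(\bR^d)$, relation \eqref{tail} holds with $\|e^{-|\cdot|^2}u(T,\cdot)\|_{L^2}$ in place of $|u(T,x)|$.
\end{theorem}

Relation \eqref{tail} gives $\lambda_q=1/(\nu q\mu)\leq\overline\lambda_q$ for all real $q>0$, which proves the conjecture for these fields (Corollary \ref{conj}).

Our second result needs neither stationarity nor a spectral condition, at the price of a null set of values of $z$. It includes the equation on a torus with infinitely many modes.

\medskip

{\bf Assumption B.} Either $S$ is periodic in $x$ with respect to a lattice of full rank, or for each $(s,y)$ the function $\Gamma(t,x;s,y)\sqrt{\log(e+|x|)}$ is bounded in $(t,x)$.

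\begin{theorem}
\label{general}
Suppose that Assumptions A and B hold and that $u_0\geq0$. Fix $x\in\bR^d$. There is a set $\cZ\subset\Pi$, countable in $\{\Re z>0\}$ and of Lebesgue measure zero on the imaginary axis, such that \eqref{tail} holds for all $z\in\Pi\setminus\cZ$ and all $\lambda>0$.
\end{theorem}

We do not decide whether the moment is finite at $\lambda=\lambda_q$, nor whether $\cZ$ is always empty.

\medskip

The proofs go as follows. We shift $S$ by $\sqrt w\,h$ with $h\in\cH$, and view the solution as a function of exponential type in the half-plane $\Re w>0$. The link between the growth of the solution and a Paley--Wiener support condition comes from \cite{MCL}. Destructive interference means that the type is smaller than
\[
\Lambda(h)=\int_0^T\sup_{x\in\bR^d}|h(t,x)|^2dt .
\]
A bound on the type is equivalent to a family of {\em exact} linear identities, and such identities survive limits and analytic continuation. Hence, if interference occurs for almost every sample of $S$, it occurs when the sample is replaced by any element of $\cH$. Under (D) or (P), we show that it then persists when an arbitrary smooth potential is added to the equation. This is impossible, because a suitable added potential guides the wave along any prescribed path.

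Two further ideas are borrowed. Producing all plane waves as products of solutions of a constant-coefficient equation goes back to Calder\'on \cite{Cal}. Deducing maximal growth for most values of a holomorphic parameter from one good value, as in Theorem \ref{general}, is the method used by Christiansen \cite{Chr} for scattering resonances.

Section \ref{sec-eq} solves the equation for potentials of logarithmic growth. Section \ref{sec-tail} contains the upper bound and a criterion for the lower bound. Theorems \ref{main} and \ref{general} are proved in Sections \ref{sec-main} and \ref{sec-general}, and the critical couplings are compared in Section \ref{sec-comp}. Two analytic lemmas are deferred to the appendices.

\section{Equation with unbounded potential}
\label{sec-eq}

In this section, we consider the deterministic problem
\begin{equation}
\label{eqQ}
\partial_tu=z\Delta u+Qu,\qquad u(0)=u_0,
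\end{equation}
where $Q$ is complex and all $\partial^\alpha Q$ are continuous on $[0,T]\times\bR^d$. We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and
\[
\|Q\|_m=\max_{|\alpha|\leq m}\sup_{t,x}|\partial^\alpha Q(t,x)|,\qquad
p_m(Q)=\max_{|\alpha|\leq m}\sup_{t,x}\frac{|\partial^\alpha Q(t,x)|}{\log(e+|x|)}.
\]
Let $\cB$ be the space where all the $\|\cdot\|_m$ are finite, and $\cP$ the space where all the $p_m$ are finite. The constants in this section are uniform for $z$ in bounded subsets of $\Pi$.

For $Q\in\cB$, the propagator $U_Q(t,s)$ on $L^2(\bR^d)$ is given by the Dyson series built on $e^{tz\Delta}$. Since $\Re z\geq0$, the energy inequality gives
\begin{equation}
\label{L2}
\|U_Q(t,s)\|_{L^2\to L^2}\leq e^{L(s,t)},\qquad L(s,t)=\int_s^t\sup_x\big(\Re Q(r,x)\big)_+dr .
\end{equation}

\begin{lemma}
\label{bounded}
For $Q\in\cB$, the propagator extends to $C_b^\infty(\bR^d)$. For any $\alpha$ and $N$, there are $m$ and $C$, independent of $Q$, such that
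\[
|\partial^\alpha U_Q(t,s)f(x)|\leq C(1+\|Q\|_m)^me^{L(s,t)}\max_{|\alpha'|\leq m}\sup_y\frac{|\partial^{\alpha'}f(y)|}{\langle x-y\rangle^{N}} .
\]
In particular, $U_Q(t,s)$ preserves the Schwartz space.
\end{lemma}

\begin{proof}
Let $[f]_m=\sum_{2|\alpha'|+|\alpha|\leq m}\|x^{\alpha'}\partial^\alpha f\|_{L^2}$. Both $e^{tz\Delta}$ and multiplication by $Q$ are bounded for this norm, so the Dyson series converges in it. Let $v=U_Q(\cdot,s)f$ with $f$ a Schwartz function. Then $x^{\alpha'}\partial^\alpha v$ solves the same equation with a source. The source is a combination of terms of the same form with a strictly smaller value of $2|\alpha'|+|\alpha|$, and its coefficients are bounded by $C(1+\|Q\|_m)$. By \eqref{L2}, Duhamel's formula and induction,
\[
[v(t)]_m\leq C(1+\|Q\|_m)^me^{L(s,t)}[f]_m .
\]
The same holds with the origin moved to any $n\in\bZ^d$. Let $(\chi_n)_{n\in\bZ^d}$ be a smooth partition of unity made of translates of one compactly supported function. By the Sobolev inequality, for $m$ large,
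\[
|\partial^\alpha U_Q(t,s)(\chi_nf)(x)|\leq C(1+\|Q\|_m)^me^{L(s,t)}\langle x-n\rangle^{-N-d-1}\max_{|\alpha'|\leq m}\sup_{{\rm supp}\,\chi_n}|\partial^{\alpha'}f| .
\]
We conclude by summing over $n$.
\end{proof}

For $Q\in\cP$ and $j\geq0$, put $L_j(Q)=\int_0^T\sup_{|x|\leq2^{j+1}}(\Re Q(t,x))_+dt$. Note that $L_j(Q)\leq C(j+1)p_0(Q)$.

\begin{lemma}
\label{unbounded}
(a) For $Q\in\cP$, equation \eqref{eqQ} has a unique solution $u_Q$. For any $\alpha$ and $N$, there are $m$ and $C$, independent of $Q$, such that
\begin{equation}
\label{key}
|\partial^\alpha u_Q(t,x)|\leq C\langle x\rangle^{N+1}\big(1+p_m(Q)\big)^m\sum_{j\geq0}2^{-jN}e^{L_j(Q)} .
\end{equation}
(b) Suppose that $\sup_np_m(Q_n)<\infty$ for every $m$, that $Q_n\to Q\in\cP$ as distributions, and that $z_n\to z$ in $\Pi$. Then the corresponding solutions converge locally uniformly, and they obey a common polynomial bound.\\
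(c) $u_Q(t,x)$ is holomorphic in $z$ on $\{\Re z>0\}$. If $Q$ depends polynomially on finitely many complex parameters, then $u_Q(t,x)$ is entire in these parameters.
\end{lemma}

\begin{proof}
Let $0\leq\chi\leq1$ be smooth, equal to $1$ for $|x|\leq1$ and to $0$ for $|x|\geq2$. Put $Q^j=\chi(2^{-j}x)Q$, so that $\|Q^j\|_m\leq C(j+1)p_m(Q)$.

We begin with uniqueness. Let $v$ be a solution with $v(0)=0$. Fix $t$ and a Schwartz function $\phi$, and let $\varphi_j$ solve $-\partial_s\varphi_j=z\Delta\varphi_j+Q^j\varphi_j$ with $\varphi_j(t)=\phi$. Then
\[
\int v(t)\phi\,dx=\int_0^t\int_{|x|\geq2^j}(Q-Q^j)\,v\,\varphi_j\,dxds .
\]
By Lemma \ref{bounded}, $|\varphi_j(s,x)|\leq C_N2^{cj}\langle x\rangle^{-N}$ for every $N$, with $c$ independent of $N$. So the right-hand side tends to $0$ as $j\to\infty$, and $v=0$.

Next, let $u^j(t)=U_{Q^j}(t,0)u_0$. For $j\geq1$,
\[
u^j(t)-u^{j-1}(t)=\int_0^tU_{Q^j}(t,s)\big[(Q^j-Q^{j-1})u^{j-1}(s)\big]ds,
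\]
and the bracket vanishes for $|y|<2^{j-1}$. We apply Lemma \ref{bounded} with exponent $0$ to $u^{j-1}(s)$, and with exponent $N+1$ to $U_{Q^j}(t,s)$. The two exponential factors concern disjoint time intervals, so their product is at most $e^{L_j(Q)}$. Since $\langle y\rangle\leq2\langle x\rangle\langle x-y\rangle$, we get for some $m$
\[
|\partial^\alpha(u^j-u^{j-1})(t,x)|\leq C\langle x\rangle^{N+1}2^{-j(N+1)}(j+1)^m\big(1+p_m(Q)\big)^me^{L_j(Q)} .
\]
This is summable when $N$ is large. Hence $u^j$ converges to a solution, which satisfies \eqref{key}.

In (b), the solutions and their first derivatives in $(t,x)$ obey a common polynomial bound, by \eqref{key} and the equation. Every locally uniform limit point solves the limiting equation, so it equals $u_Q$. Part (c) holds for the terms of the Dyson series, and all the series above converge locally uniformly in the parameters.
\end{proof}

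We record two duality formulas. Let $Q,Q'\in\cB$, and let $\varphi$ be a Schwartz-valued solution of $-\partial_t\varphi=z\Delta\varphi+Q\varphi$ on $[0,T]$. Integration by parts gives
\begin{align}
\label{dual1}
\int u_Q(T)\varphi(T)\,dx&=\int u_0\,\varphi(0)\,dx,\\
\label{dual2}
\int(u_{Q'}-u_Q)(T)\varphi(T)\,dx&=\int_0^T\!\!\int(Q'-Q)\,u_{Q'}\,\varphi\,dxdt .
\end{align}

\section{Tail estimates}
\label{sec-tail}

This section contains the probabilistic part of the argument. Replacing $S$ by $\sqrt\lambda S$ multiplies $\mu$ by $\lambda$, so we take $\lambda=1$ here and in Section \ref{sec-main}. Let
\[
R_m(k)=\max_{|\alpha|\leq m}\sup_{t,x}\frac{|\partial^\alpha k(t,x)|}{\sqrt{\log(e+|x|)}} .
\]
By Assumption A, the Borell--TIS inequality (see \cite{Bog}) and a union bound over unit cubes, $R_m(S)$ has finite moments of all orders. So $|S|^2\in\cP$ almost surely, and $u=u_{|S|^2}$ is the unique solution of \eqref{amp}.

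Each $h\in\cH$ has the form $h=\bE[S\overline\zeta]$ for a Gaussian variable $\zeta$ with $\bE|\zeta|^2=\|h\|_\cH^2$. Hence $\cH$ embeds continuously in $\cB$, and $\Lambda$ is continuous on $\cH$.

\begin{lemma}
\label{paths}
For $h\in\cH$, we have $\Lambda(h)=\sup_\gamma\int_0^T|h(t,\gamma(t))|^2dt$, and the supremum may be restricted to smooth paths with prescribed endpoints. Moreover, $\mu=\sup\{\Lambda(h);\|h\|_\cH=1\}\in(0,\infty)$.
\end{lemma}

\begin{proof}
By monotone convergence, $\Lambda(h)$ is approached by restricting $x$ to a large ball. There $h$ is uniformly continuous, so the value is approached along step paths. Since $h$ is bounded, we can smooth the jumps and adjust the endpoints at an arbitrarily small cost. Finally, if $J_\gamma:\cH\to L^2(0,T)$ denotes restriction to $\gamma$, then $J_\gamma J_\gamma^*$ has kernel $\Gamma(t,\gamma(t);s,\gamma(s))$. Therefore $\mu_1[\gamma]=\|J_\gamma\|^2$.
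\end{proof}

\subsection{Upper bound}

\begin{proposition}
\label{upper}
If $0<q<1/(\nu\mu)$, there is $N$ such that
\[
\bE\Big[\sup_x\big(\langle x\rangle^{-N-1}|u(T,x)|\big)^q\Big]<\infty .
\]
\end{proposition}

\begin{proof}
The map $k\mapsto L_j(|k|^2)^{1/2}$ is a seminorm. It is at most $\sqrt\mu$ on the unit ball of $\cH$, and its mean at $k=S$ is at most $C\sqrt{j+1}$. By the Borell--TIS inequality,
\[
P\big(L_j(|S|^2)^{1/2}>C\sqrt{j+1}+r\big)\leq e^{-r^2/(\nu\mu)},\qquad r>0 .
\]
Fix $q<q'<1/(\nu\mu)$. It follows that $\bE\,e^{q'L_j(|S|^2)}\leq Ce^{Cj}$. For $N$ large,
\[
\bE\Big(\sum_j2^{-jN}e^{L_j(|S|^2)}\Big)^{q'}\leq2^{q'}\sum_j2^{-jq'(N-1)}\,\bE\,e^{q'L_j(|S|^2)}<\infty .
\]
As $p_m(|S|^2)$ has all moments, \eqref{key} and H\"older's inequality finish the proof.
\end{proof}

By Markov's inequality, this gives the upper bounds in Theorems \ref{main} and \ref{general}, for all $z\in\Pi$.

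\subsection{A criterion for the lower bound}

Let $\cN$ be the class of functions $f$, continuous on $\{\Re w\geq0\}$ and holomorphic inside, such that $|f(w)|\leq C\exp(C\Re w+C|w|^{1/2})$ for some $C$. Using principal branches, define
\[
\tau(f)=\limsup_{w\to+\infty}\frac{\log|f(w)|}{w},\qquad
\ell_s(f)=\int_\bR f(iy)\,e^{-(iy)^{2/3}}e^{-isy}dy\quad(s\in\bR).
\]
The integral converges, since $|e^{-(iy)^{2/3}}|=e^{-|y|^{2/3}/2}$. By Lemma \ref{type}(b),
\begin{equation}
\label{criterion}
\tau(f)\leq a\quad\Longleftrightarrow\quad\ell_s(f)=0\ \mbox{ for all }s>a .
\end{equation}

Let $\fm$ be a Dirac mass or a measure with Gaussian density on $\bR^d$, and let $h\in\cH$. If $R_m(k)<\infty$ for all $m$ and $hk$ is bounded, we set
\begin{equation}
\label{fk}
f_k(w)=\int u_Q(T,x)\,\fm(dx),\qquad Q=(\sqrt w\,h+k)(\sqrt w\,\overline h+\overline k).
\end{equation}
Here $p_m(Q)\leq C(1+|w|+R_m(k)^2)$ and
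\[
\Re Q\leq\|h\|_0^2\Re w+2\|hk\|_0|w|^{1/2}+R_0(k)^2\log(e+|x|).
\]
By Lemma \ref{unbounded}, $f_k\in\cN$. The constant in the definition of $\cN$ is uniform over any set of functions $k$ on which $\|hk\|_0$ and each $R_m(k)$ are bounded.

\begin{proposition}
\label{lower}
Let $\|h\|_\cH=1$, and suppose that $hS$ is almost surely bounded. Let $a>0$. If $\tau(f_k)>a$ for at least one $k\in\cH$, then $Y=\int u(T,x)\fm(dx)$ satisfies
\[
\liminf_{r\to\infty}\frac{\log P(|Y|>r)}{\log r}\geq-\frac1{\nu a}.
\]
\end{proposition}

\begin{proof}
{\em Step 1.} We show that $P(\tau(f_S)>a)>0$. Suppose that $\tau(f_S)\leq a$ almost surely. Choose numbers $c_m$ so large that $S$ belongs with positive probability to the convex symmetric set
\[
K=\{g;\ \|hg\|_0\leq c_0,\ R_m(g)\leq c_m\mbox{ for all }m\}.
\]
Let $A_n=[0,T]\times\{|x|\leq n\}$. Since $C(A_n)$ is separable, $S$ belongs with positive probability to some subset of $K$ of diameter at most $1/n$ in $C(A_n)$. If $S'$ is an independent copy of $S$, then $(S-S')/\sqrt2$ has the law of $S$. Therefore
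\[
P\big(S\in\sqrt2K,\ \sup\nolimits_{A_n}|S|\leq1/n\big)>0 .
\]
By the Cameron--Martin theorem, the same is true with $S-k$ in place of $S$. So there are functions $k_n\in k+\sqrt2K$ with $\tau(f_{k_n})\leq a$ and $k_n\to k$ locally uniformly. By Lemma \ref{unbounded}(b) and dominated convergence, $\ell_s(f_k)=\lim_n\ell_s(f_{k_n})=0$ for all $s>a$. This contradicts \eqref{criterion}.

{\em Step 2.} Let $\zeta$ be the Gaussian variable associated with $h$. For $w>0$, $f_S(w)$ is the value of $Y$ for the field $S+\sqrt wh$. The Cameron--Martin formula gives
\begin{equation}
\label{CM}
P(|Y|>r)=\bE\Big[1_{\{|f_S(w)|>r\}}\exp\Big(-\frac{w+2\sqrt w\Re\zeta}{\nu}\Big)\Big].
\end{equation}
By Step 1, the event $\Omega_0=\{\tau(f_S)>a,\ |\zeta|\leq c\}$ has positive probability for some $c$. Let $M=a^{-1}\log r$ and $\e\in(0,1)$. On $\Omega_0$, the proportion of $w\in[M,(1+\e)M]$ with $|f_S(w)|>e^{aw}\geq r$ tends to $1$, by Lemma \ref{type}(c). Averaging \eqref{CM} over this interval, we obtain for large $r$
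\[
P(|Y|>r)\geq\tfrac12P(\Omega_0)\,e^{-(1+2\e)M/\nu}.
\]
It remains to let $\e\downarrow0$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{sec-main}

In this section, we verify the hypothesis of Proposition \ref{lower} for every $z\in\Pi$.

Let $\Sigma=\bR^{1+d}$ under (D), and $\Sigma=\{(\beta|\xi|^2,\xi);\xi\in\bR^d\}$ under (P). Let $\cK$ be the space of functions $\int e_\theta\,\fp(d\theta)$, where $\fp$ is a finite complex measure with compact support in $\Sigma$. Let $\cK_2$ be the subspace for which the $\xi$-marginal of $|\fp|$ has a bounded density. By Plancherel's theorem, every derivative in $(t,x)$ of an element of $\cK_2$ is bounded in $L^2(\bR^d)$, uniformly in $t$.

The space $\cH$, or its complexification if $S$ is real, consists of the functions $\int e_\theta g(\theta)\sigma(d\theta)$ with $g\in L^2(\sigma)$. The $\xi$-marginal of $\sigma$ has a density. Truncating $g$ to sets on which $\theta$, $g$ and this density are bounded, we see that $\cH\cap\cK_2$ is dense in $\cH$.

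For $h\in\cK_2$, the Sobolev inequality gives $\sum_{n\in\bZ^d}\sup_{I_n}|h|^2<\infty$, where $I_n=[0,T]\times(n+[0,1]^d)$. Hence
\begin{equation}
\label{hS}
\bE\|hS\|_0^2\leq\sum_n\sup_{I_n}|h|^2\ \bE\sup_{I_n}|S|^2<\infty .
\end{equation}

We write $\phi_{x_0}(x)=e^{-2|x-x_0|^2}$.

\begin{proposition}
\label{no-interference}
Let $h\in\cH\cap\cK_2$ and $a<\Lambda(h)$. There exist $k\in\cH$ and $x_0\in\bR^d$ such that $\tau(f_k)>a$ for $\fm(dx)=\phi_{x_0}(x)dx$.
\end{proposition}

The proof is by contradiction and occupies the next three subsections. For $\bk=(k,k')\in\cB^2$ and $W\in\cB$, put
\begin{gather*}
Q_w[\bk]=(\sqrt w\,h+k)(\sqrt w\,\overline h+k'),\\
G(\bk,W)=\ell_s\Big(w\mapsto\int u_{Q_w[\bk]+W}(T,x)\phi_{x_0}(x)dx\Big).
\end{gather*}
If the proposition fails, then by \eqref{criterion},
\begin{equation}
\label{H}
G\big((k,\overline k),0\big)=0\qquad\mbox{for all }k\in\cH,\ s>a,\ x_0\in\bR^d .
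\end{equation}
We assume \eqref{H}, and keep $s>a$ and $x_0$ fixed until Section \ref{sec-final}.

For $w=iy$, the term $w|h|^2$ is purely imaginary, so that
\begin{equation}
\label{axis}
\Re\big(Q_{iy}[\bk]+W\big)\leq C(1+|y|^{1/2}),\qquad |u_{Q_{iy}[\bk]+W}|\leq Ce^{C|y|^{1/2}} .
\end{equation}
The second bound follows from Lemma \ref{bounded}, and both are uniform on bounded subsets of $\cB^3$. We say that a sequence in $\cB$ converges {\em boundedly} if it is bounded in each $\|\cdot\|_m$ and converges locally uniformly. By \eqref{axis} and Lemma \ref{unbounded}, $G$ is continuous under bounded convergence, and it is entire on finite-dimensional subspaces.

\subsection{Continuation beyond the spectrum}

If $S$ is complex, we call $\bk=(k,k')$ {\em admissible} when $k\in\cK$ and $\overline{k'}\in\cK$. If $S$ is real, we call it admissible when $k=k'\in\cK$.

\begin{lemma}
\label{continuation}
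Under \eqref{H}, $G(\bk,0)=0$ for every admissible $\bk$.
\end{lemma}

\begin{proof}
{\em Step 1.} An {\em elementary pair} of frequency $\theta$ is $(e_\theta,0)$ or $(0,e_{-\theta})$ if $S$ is complex, and $(e_\theta,e_\theta)$ if $S$ is real. The function $G(\cdot,0)$ vanishes on the real vector space $\{(k,\overline k);k\in\cH\}$, hence on its complex span. If $S$ is complex, this span contains $(k,0)$ and $(0,\overline k)$ for all $k\in\cH$. For $\theta\in{\rm supp}\,\sigma$, the $\sigma$-averages of $e_{\theta'}$ over small balls around $\theta$ converge boundedly to $e_\theta$. So $G(\cdot,0)$ vanishes on the linear combinations of elementary pairs with frequencies in ${\rm supp}\,\sigma$.

{\em Step 2.} Take elementary pairs ${\bf e}_1,\ldots,{\bf e}_n$ of fixed kinds, with frequencies $\theta_1,\ldots,\theta_n\in\bR^{1+d}$, and set
\[
B(\theta_1,\ldots,\theta_n)=\partial_{c_1}\cdots\partial_{c_n}G\Big(\sum_jc_j{\bf e}_j,0\Big)\Big|_{c=0}.
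\]
We claim that $B$ is real-analytic in each variable separately. It suffices to treat $\theta_1$. Let $\bk=(k,k')=\sum_{j\geq2}c_j{\bf e}_j$ with $|c_j|\leq1$, and let $Q=Q_{iy}[\bk]$. By \eqref{dual2},
\begin{equation}
\label{gradient}
\partial_{c_1}\int u_{Q_{iy}[\bk+c_1{\bf e}_1]}(T)\phi_{x_0}dx\,\Big|_{c_1=0}=\int_0^T\!\!\int e_{\pm\theta_1}\,g\,u_Q\,\varphi\,dxdt .
\end{equation}
Here $\varphi$ is the backward solution with $\varphi(T)=\phi_{x_0}$, and $g$ is one of the functions $\sqrt{iy}\,\overline h+k'$, $\sqrt{iy}\,h+k$ and $2(\sqrt{iy}\,h+k)$.

Lemma \ref{localization}, applied after time reversal with $\kappa=1+|y|^{1/2}$, gives
\[
\|e^{\delta|x|}\varphi(t)\|_{L^2}\leq Ce^{C|y|^{1/2}},
\]
with $\delta>0$ and $C$ independent of $y$ and of $c_2,\ldots,c_n$. Together with \eqref{axis}, this shows that \eqref{gradient} extends holomorphically to $|\Im\theta_1|<\delta/2$, where it is bounded by $Ce^{C|y|^{1/2}}$. We now apply $\ell_s$ and Cauchy's formula in $c_2,\ldots,c_n$. The claim follows.

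{\em Step 3.} By Step 1, $B=0$ on $({\rm supp}\,\sigma)^n$. The set $\Sigma$ has a polynomial parametrization by a Euclidean space, in which ${\rm supp}\,\sigma$ has positive Lebesgue measure. Applying Step 2 to one variable at a time, we get $B=0$ on $\Sigma^n$. Repeated frequencies are allowed, so all Taylor coefficients of $c\mapsto G(\sum_jc_j{\bf e}_j,0)$ vanish when the frequencies lie in $\Sigma$. Finally, Riemann sums show that every admissible pair is a bounded limit of such combinations.
\end{proof}

\subsection{Adding an arbitrary potential}

We call $W\in\cB$ {\em good} if $G(\bk,W)=0$ for all admissible $\bk$. By Lemma \ref{continuation}, $W=0$ is good.

\begin{lemma}
\label{adding}
Under \eqref{H}, the restriction to $[0,T]\times\bR^d$ of any $W\in C_b^\infty(\bR^{1+d})$ is good.
\end{lemma}

\begin{proof}
Bounded limits of good potentials are good. Any $W$ as in the statement is a bounded limit of trigonometric polynomials: cut it off, periodize it, and take Fej\'er means. The frequencies $\eta=(\eta_0,\eta')$ with $\eta'\neq0$ are dense. It is therefore enough to prove that if $W$ is good, then so is $W+ce_\eta$, for $c\in\bC$ and $\eta'\neq0$.

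{\em Step 1.} We choose $\theta_n\in\Sigma$ tending to infinity, with $\theta_n+\eta\in\Sigma$. Under (D), take $\theta_n=(n,0)$. Under (P), take $\theta_n=(\beta|\xi_n|^2,\xi_n)$ with $\xi_n=\xi_0+nv$, where $v$ is a unit vector orthogonal to $\eta'$ and $\beta(2\xi_0\cdot\eta'+|\eta'|^2)=\eta_0$. This is where $d\geq2$ is used.

Given an admissible $\bk$, we define admissible pairs $\bk_n$. If $S$ is complex, we add $(ce_{\theta_n+\eta},e_{-\theta_n})$ to $\bk$. If $S$ is real, we add $\frac c2e_{\theta_n+\eta}+e_{-\theta_n}$ to both components. For $w=iy$,
\[
Q_n:=Q_w[\bk_n]+W=Q+P_n,\qquad\mbox{where }\ Q=Q_w[\bk]+W+ce_\eta
\]
and $P_n$ collects the terms which depend on $n$. Since $G(\bk_n,W)=0$, it suffices to show that
\begin{equation}
\label{avg}
G(\bk_n,W)\to G(\bk,W+ce_\eta).
\end{equation}

{\em Step 2.} Under (D), $P_n$ is a combination of $e^{\pm int}$ and $e^{\pm2int}$ with fixed coefficients in $\cB$. So it is bounded in each $\|\cdot\|_m$ and tends to $0$ as a distribution. The bounds \eqref{axis} are uniform in $n$, and \eqref{avg} follows from Lemma \ref{unbounded}(b) and dominated convergence.

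{\em Step 3.} Under (P), the $x$-derivatives of $P_n$ are not bounded uniformly in $n$, so we work in $L^2$. Mollifying $\fp$ in $\xi$ shows that each element of $\cK$ is a bounded limit of elements of $\cK_2$. Hence we may assume that $k,\overline{k'}\in\cK_2$. Then $P_nu_Q=e_{\theta_n}F_++e_{-\theta_n}F_-$, where
\[
F_+=ce_\eta(\sqrt w\,\overline h+k')u_Q,\qquad F_-=(\sqrt w\,h+k)u_Q .
\]
These functions do not depend on $n$, and $\|F_\pm(t)\|_{L^2}\leq Ce^{C|y|^{1/2}}$. Let $D_n=u_{Q_n}-u_Q$. Duhamel's formula, written in two ways, gives
\[
D_n(t)=\int_0^tU_{Q_n}(t,r)P_nu_Q(r)dr=J_n(t)+\int_0^te^{(t-r)z\Delta}Q_nD_n(r)dr,
\]
where $J_n(t)=\int_0^te^{(t-r)z\Delta}P_nu_Q(r)dr$. The first bound in \eqref{axis} involves no derivatives, so it is uniform in $n$. By the first expression for $D_n$ and \eqref{L2},
\begin{equation}
\label{Dn}
\sup_n\|D_n(T)\|_{L^2}\leq Ce^{C|y|^{1/2}} .
\end{equation}

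Now fix $y$. The part of $J_n(t)$ which comes from $F_\pm$ has a Fourier transform whose modulus at $p\pm\xi_n$ is
\[
\Big|\int_0^te^{-(t-r)A_n}\widehat F_\pm(r,p)dr\Big|,\qquad A_n=(z\pm i\beta)|\xi_n|^2\pm2z\,p\cdot\xi_n+z|p|^2 .
\]
We have $\Re A_n=\Re z\,|p\pm\xi_n|^2\geq0$. Also $|A_n|\to\infty$ whenever $p\cdot v\neq0$, including in the resonant case $z\pm i\beta=0$. By the Riemann--Lebesgue lemma, the integral tends to $0$ for almost every $p$. It is dominated by $\int_0^T|\widehat F_\pm(r,p)|dr$, which is square integrable in $p$. So $\|J_n(t)\|_{L^2}$ is uniformly bounded and tends to $0$ for each $t$.

Since $\sup_n\|Q_n\|_0<\infty$, Gronwall's lemma gives $\|D_n(T)\|_{L^2}\to0$. By \eqref{Dn} and dominated convergence in $y$, we obtain \eqref{avg}.
\end{proof}

\subsection{Final step: guiding the wave along a path}
\label{sec-final}

\begin{proof}[Proof of Proposition \ref{no-interference}]
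{\em Step 1.} Assume \eqref{H}. Let $V=|h|^2$ and $W\in C_b^\infty(\bR^{1+d})$. For $s>a$, the function $x\mapsto\ell_s(w\mapsto u_{wV+W}(T,x))$ is bounded and continuous. By Lemma \ref{adding} with $\bk=0$, its convolution with a Gaussian is zero, so it vanishes. By \eqref{criterion},
\begin{equation}
\label{allW}
\tau\big(w\mapsto u_{wV+W}(T,x)\big)\leq a\qquad\mbox{for all }x\in\bR^d,\ W\in C_b^\infty(\bR^{1+d}).
\end{equation}

{\em Step 2.} By Lemma \ref{paths}, there are $\e>0$ and a smooth path $\gamma$ such that $u_0(\gamma(0))\neq0$ and $b(0)>a$, where
\[
b(t)=\int_t^T\big(V(r,\gamma(r))-\e\big)dr .
\]
Write $X=x-\gamma(t)$. Since $V$ is bounded and Lipschitz, there is $A>0$ such that
\begin{equation}
\label{minorant}
V(t,x)\geq V(t,\gamma(t))-\e-A\frac{|X|^2}{\langle X\rangle^2}.
\end{equation}
For $M\geq1$, let $\rho=(AM/z)^{1/2}$, so that $|\arg\rho|\leq\pi/4$. The function
\[
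\varphi(t,x)=\exp\big(Mb(t)-\rho\langle X\rangle\big)
\]
is Schwartz-valued, and it solves $-\partial_t\varphi=z\Delta\varphi+Q\varphi$ with
\[
Q=M\Big(V(t,\gamma(t))-\e-A\frac{|X|^2}{\langle X\rangle^2}\Big)-\rho\,\frac{\dot\gamma(t)\cdot X}{\langle X\rangle}+z\rho\,\Delta\langle X\rangle .
\]
Put $W_M=Q-MV$. This is the restriction of a function in $C_b^\infty(\bR^{1+d})$, and $\|W_M\|_m\leq C_mM$. By \eqref{minorant}, $\Re W_M\leq C\sqrt M$.

{\em Step 3.} By Lemma \ref{bounded}, for all real $y$ and all $x$,
\[
|u_{iyV+W_M}(T,x)|\leq C(|y|+M)^me^{C\sqrt M}\leq C'e^{C'\sqrt M}e^{|y|^{1/2}} .
\]
In view of \eqref{allW}, Lemma \ref{type}(a) applies. At $w=M$ it gives
\begin{equation}
\label{too-small}
\sup_x|u_Q(T,x)|\leq Ce^{aM+C\sqrt M},
\end{equation}
with $C$ independent of $M$.

On the other hand, \eqref{dual1} gives
\[
e^{Mb(0)}\Big|\int u_0(\gamma(0)+X)e^{-\rho(\langle X\rangle-1)}dX\Big|\leq\sup_x|u_Q(T,x)|\int e^{-\Re\rho\,(\langle X\rangle-1)}dX .
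\]
Substitute $X=X'/|\rho|^{1/2}$, and note that $|\rho|(\langle X\rangle-1)\geq\langle X'\rangle-1$ for $|\rho|\geq1$. By dominated convergence, each integral multiplied by $|\rho|^{d/2}$ tends to a non-zero multiple of a Gaussian integral as $M\to\infty$. Hence $\sup_x|u_Q(T,x)|\geq ce^{Mb(0)}$ for large $M$, with $c>0$. As $b(0)>a$, this contradicts \eqref{too-small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only the lower bounds remain. Let $0<a<\mu$. By Lemma \ref{paths} and density, there is $h\in\cH\cap\cK_2$ with $\|h\|_\cH=1$ and $\Lambda(h)>a$. By \eqref{hS}, $hS$ is almost surely bounded. Let $k$ and $x_0$ be given by Proposition \ref{no-interference}. Proposition \ref{lower} applies to $Y=\int u(T)\phi_{x_0}dx$, and
\[
|Y|\leq C\|e^{-|\cdot|^2}u(T,\cdot)\|_{L^2}.
\]
Letting $a\uparrow\mu$ proves the assertion for general $u_0$.

Moreover, $\ell_s(f_k)\neq0$ for some $s>a$. By Fubini's theorem, this remains true when $\phi_{x_0}dx$ is replaced by the Dirac mass at a suitable point $x_1$. So Proposition \ref{lower} applies to $u(T,x_1)$. If $u_0=1$, then by stationarity and uniqueness the law of $u(T,x)$ does not depend on $x$. Letting $a\uparrow\mu$ gives \eqref{tail}.
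\end{proof}

\section{General fields}
\label{sec-general}

Here we prove Theorem \ref{general}, by applying Proposition \ref{lower} with $k=0$ and $\fm=\delta_x$.

The span of the functions $\Gamma(\cdot;s,y)$ is dense in $\cH$. Under Assumption B, $hS$ is almost surely bounded for every $h$ in this span. Choose unit vectors $h_n$ in the span, and numbers $0<a_n<\Lambda(h_n)$ with $a_n\to\mu$. Let $f^{n,z}(w)=u_{w|h_n|^2}(T,x)$, computed with the coefficient $z$.

Let $X$ be the Brownian motion with generator $\Delta$ started at $x$. For $z=1$ and $w>0$, the Feynman--Kac formula gives
\[
f^{n,1}(w)=\bE\Big[u_0(X_T)\exp\Big(w\int_0^T|h_n(T-t,X_t)|^2dt\Big)\Big].
\]
Every uniform neighbourhood of a smooth path starting at $x$ has positive Wiener measure. Since $u_0\geq0$ and $u_0\not\equiv0$, Lemma \ref{paths} yields $\tau(f^{n,1})\geq\Lambda(h_n)>a_n$. By \eqref{criterion}, there is $s_n>a_n$ such that the function $g_n(z)=\ell_{s_n}(f^{n,z})$ does not vanish at $z=1$.

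By Lemmas \ref{bounded} and \ref{unbounded}, $g_n$ is continuous on $\Pi$ and holomorphic in $\{\Re z>0\}$. Its zeros in the open half-plane are therefore countable. Its zeros on the imaginary axis form a null set, by the boundary uniqueness theorem of Luzin and Privalov (see \cite{Koo}). Let $\cZ$ be the union over $n$ of these zero sets.

For $z\notin\cZ$, we have $\tau(f^{n,z})>a_n$ for all $n$. For the field $\sqrt\lambda S$, the corresponding unit vector is $\sqrt\lambda h_n$, and the function \eqref{fk} is $f^{n,z}(\lambda w)$, whose type exceeds $\lambda a_n$. Propositions \ref{upper} and \ref{lower} now give \eqref{tail} for every $\lambda>0$. \qed

\begin{remark}
{\rm For periodic fields with $d\leq3$ and $u_0=1$, Lemma 2 of \cite{MCL} states that $\tau(f^{n,z})=\Lambda(h_n)$ for all $z\in\Pi$. Combined with Proposition \ref{lower}, that statement removes the set $\cZ$ in this case. None of our proofs depends on it.}
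\end{remark}

\section{Comparison of the critical couplings}
\label{sec-comp}

We now state the consequence which was conjectured in \cite{ADLM}.

\begin{corollary}
\label{conj}
Let $u_0=1$. Suppose that the hypotheses of Theorem \ref{main} hold, or that those of Theorem \ref{general} hold and $z\notin\cZ$. Then for every $q>0$,
\[
\lambda_q=\frac1{\nu q\mu}\leq\overline\lambda_q .
\]
Equality holds if $|\Gamma(t,y;s,y')|\leq\Gamma(t,x;s,x)$ for all $t,s,y,y'$.
\end{corollary}

\begin{proof}
By \eqref{tail}, the moment of order $q$ is finite if $\nu q\lambda\mu<1$ and infinite if $\nu q\lambda\mu>1$. For $z=0$, we have $u(T,x)=\exp(\lambda\int_0^T|S(t,x)|^2dt)$. The Karhunen--Lo\`eve expansion gives $\overline\lambda_q=1/(\nu q\mu_1[x])$, where $x$ denotes the constant path, and $\mu_1[x]\leq\mu$. Under the last hypothesis, the kernel of any path is dominated in modulus by that of the constant path. Hence $\mu=\mu_1[x]$, as in Proposition 2 of \cite{ADLM}.
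\end{proof}

\appendix

\section{Functions of exponential type in a half-plane}

The facts in this appendix are variants of classical theorems of Phragm\'en--Lindel\"of, Paley--Wiener and Ahlfors--Heins (see \cite{Lev}). We include the short proofs.

\begin{lemma}
\label{type}
Let $f\in\cN$ and $a\in\bR$.\\
(a) If $\tau(f)\leq a$ and $|f(iy)|\leq Ae^{K|y|^{1/2}}$ on $\bR$, then $|f(w)|\leq Ae^{a\Re w+2K|w|^{1/2}}$ for $\Re w\geq0$.\\
(b) $\tau(f)\leq a$ if and only if $\ell_s(f)=0$ for all $s>a$.\\
(c) If $\tau(f)>a$, then the set $\{w\in[M,2M];|f(w)|\leq e^{aw}\}$ has measure $o(M)$ as $M\to\infty$.
\end{lemma}

\begin{proof}
(a) For $a'>a$, the function $f(w)\exp(-a'w-\sqrt2K\sqrt w)$ is of exponential type. It is bounded on the positive axis, and bounded by $A$ on the imaginary axis. By the Phragm\'en--Lindel\"of principle in each quadrant it is bounded, and therefore it is bounded by $A$. Let $a'\downarrow a$.

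(b) Let $F(w)=f(w)e^{-w^{2/3}}$, and note that $\Re w^{2/3}\geq|w|^{2/3}/2$. By Cauchy's theorem, for any $c>0$,
\[
\ell_s(f)=\int_\bR F(c+iy)e^{-s(c+iy)}dy .
\]
If $\tau(f)\leq a<s$, then by (a) the right-hand side is $O(e^{(a-s)c})$, and we let $c\to\infty$. Conversely, suppose that the bounded function $s\mapsto\ell_s(f)$ vanishes for $s>a$. Fourier inversion gives $2\pi F(c)=\int_{-\infty}^ae^{cs}\ell_s(f)ds=O(e^{ac})$ for $c\geq1$. So $\tau(f)\leq a$.

(c) Let $\tau=\tau(f)$. By the proof of (a), the function $F(w)=A^{-1}f(w)\exp(-\tau w-\sqrt2K\sqrt w)$ is bounded by $1$ for suitable $A$ and $K$. Its canonical factorization reads, for $w>0$,
\[
-\log|F(w)|=cw+\int_\bR\frac{w}{w^2+y^2}\,\mathfrak n(dy)+\sum_ng(w,w_n),
\]
where $g(w,v)=\frac12\log(1+4w\Re v/|w-v|^2)$, the constant $c$ and the measure $\mathfrak n$ are non-negative, and
\[
\int\frac{\mathfrak n(dy)}{1+y^2}<\infty,\qquad\sum_n\frac{\Re w_n}{1+|w_n|^2}<\infty .
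\]
Since $\tau(F)=0$, we have $c=0$. The integral term is $o(w)$ by dominated convergence. Treating separately the cases $|v|\geq4$, $\Re v\leq1/2$ and the remaining bounded set, we find $\int_1^2g(w,v)dw\leq C\Re v/(1+|v|^2)$. By scaling,
\[
\frac1{M^2}\int_M^{2M}\sum_ng(w,w_n)dw\leq C\sum_n\frac{\Re w_n}{M^2+|w_n|^2}\to0 .
\]
Thus $\int_M^{2M}-\log|F(w)|dw=o(M^2)$. On the set in the statement, $-\log|F(w)|\geq(\tau-a)M/2$ for large $M$. Markov's inequality finishes the proof.
\end{proof}

\section{Exponential localization}

This appendix contains the estimate used in Lemma \ref{continuation}. The point is that a potential of size $\kappa^2$, with real part at most of order $\kappa$, costs only $e^{C\kappa}$.

\begin{lemma}
\label{localization}
Fix $B\geq1$ and $x_0\in\bR^d$. There are $\delta>0$ and $C$ with the following property. Let $\kappa\geq1$ and $Q=\int e_\theta\,\fp(d\theta)$, where $\fp$ is supported in $\{|\theta|\leq B\}$ and has total variation at most $B\kappa^2$. Suppose that $\Re Q\leq B\kappa$ on $[0,T]\times\bR^d$. Then $v(t)=U_Q(t,0)\phi_{x_0}$ satisfies
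\[
\sup_{t\leq T}\|e^{\delta|x|}v(t)\|_{L^2}\leq Ce^{C\kappa}.
\]
\end{lemma}

\begin{proof}
We estimate all time derivatives together, in a norm with a shrinking radius as in the Cauchy--Kovalevskaya theorem. The functions $v_n=\partial_t^nv$ are Schwartz-valued, and
\begin{equation}
\label{hier}
v_{n+1}=z\Delta v_n+\sum_{j=0}^n\binom nj(\partial_t^jQ)\,v_{n-j},\qquad|\partial_t^jQ|\leq\kappa^2B^{j+1}.
\end{equation}
Let $M_n=\prod_{l=1}^n(l+\kappa)^2$, with $M_0=1$.

{\em Step 1.} We show that for some $C_0\geq1$,
\begin{equation}
\label{initial}
\|e^{|x|}v_n(0)\|_{L^2}\leq C_0^{n+1}M_n\qquad(n\geq0).
\end{equation}
By \eqref{hier}, each $v_n(0)$ is entire. Let $|f|_r=\sup\{e^{2|x|}|f(x+iy)|;\ x\in\bR^d,\ \max_j|y_j|\leq r\}$. Fix $n\geq1$, and put $c_l=|v_l(0)|_{1-l/n}$ for $0\leq l\leq n$. On the strip of width $1$ we have $|\partial_t^jQ|\leq C\kappa^2B^j$. By \eqref{hier} and Cauchy's estimate, for $l<n$,
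\[
c_{l+1}\leq Cn^2c_l+C\kappa^2\sum_{j=0}^l\frac{(nB)^j}{j!}c_{l-j}.
\]
By induction, $c_l\leq c_0\big(C'(n+\kappa)^2\big)^l$ if $C'$ is large enough. Since $l+\kappa\geq\frac ln(n+\kappa)$, we have $(n+\kappa)^{2n}\leq e^{2n}M_n$. This proves \eqref{initial}.

{\em Step 2.} Let $\psi(x)=\delta\min(|x|,R)$ with $0\leq\delta\leq1$, and set
\[
a_n=\|e^\psi v_n\|_{L^2},\qquad g_n=\|e^\psi\nabla v_n\|_{L^2},\qquad r_n=\kappa^2\sum_{j=1}^n\binom njB^{j+1}a_{n-j}.
\]
Multiply \eqref{hier} by $e^{2\psi}\overline{v_n}$ and integrate by parts. Taking real parts, and then absolute values, we obtain
\begin{align*}
a_n\dot a_n&\leq2|z|\delta g_na_n+B\kappa a_n^2+r_na_n,\\
|z|g_n^2&\leq2|z|\delta g_na_n+a_n(a_{n+1}+B\kappa^2a_n+r_n).
\end{align*}
The second inequality gives $g_n\leq C(\sqrt{a_na_{n+1}}+\kappa a_n+r_n)$. Hence, for almost every $t$,
\begin{equation}
\label{an}
\dot a_n\leq C_1\big(\delta\sqrt{a_na_{n+1}}+\kappa a_n+r_n\big),
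\end{equation}
where $C_1$ depends only on $z$ and $B$.

{\em Step 3.} For $0<\rho\leq1$, put $b_n=\rho^{2n}a_n/M_n$. For $1\leq j\leq n$,
\[
\binom nj\frac{M_{n-j}}{M_n}=\frac1{j!}\prod_{l=n-j+1}^n\frac l{(l+\kappa)^2}\leq\frac1{j!\,\kappa}.
\]
Therefore, for any $N\leq\infty$,
\begin{equation}
\label{rn}
\sum_{n\leq N}\frac{\rho^{2n}r_n}{M_n}\leq Be^B\kappa\sum_{n\leq N}b_n .
\end{equation}
We also have
\begin{equation}
\label{cross}
\sum_n\frac{\rho^{2n}\sqrt{a_na_{n+1}}}{M_n}=\frac1\rho\sum_n(n+1+\kappa)\sqrt{b_nb_{n+1}}\leq\frac1\rho\sum_n(n+1+\kappa)b_n .
\end{equation}

Let $\rho_0=(8C_0)^{-1/2}$. First take $\delta=0$ and $\rho=2\rho_0$. Relations \eqref{initial}, \eqref{an} and \eqref{rn}, with Gronwall's lemma applied to finite sums, give
\[
\|v_n(t)\|_{L^2}\leq Ce^{C\kappa}M_n(2\rho_0)^{-2n}.
\]
Next take $\delta=\min(1,\rho_0/(C_1T))$ and $\rho(t)=\rho_0-C_1\delta t/2\in[\rho_0/2,\rho_0]$. By the last bound, $b_n\leq Ce^{C\kappa+R}4^{-n}$, so the differential inequalities for the $b_n$ can be summed. Differentiating $\rho^{2n}$ produces the term $-C_1\delta nb_n/\rho$, which cancels the term containing $n$ that comes from \eqref{cross}. Thus $F=\sum_nb_n$ satisfies $\dot F\leq C\kappa F$, and $F(0)\leq2C_0$ by \eqref{initial}. It follows that $a_0(t)\leq Ce^{C\kappa}$ uniformly in $R$, and we let $R\to\infty$.
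\end{proof}

\end{document}
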